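\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\topic}[1]{\par\medskip\noindent\textsf{#1}\ }

\begin{document}

\title{\bf Distributive Polyhedra and Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A polyhedron is closed under componentwise max and min exactly when it can
  be described by inequalities $x_j-\lambda x_i\leq c$ with $\lambda\geq0$.
  This theorem is due to Veinott and to Felsner and Knauer. We give a short
  proof which needs nothing beyond Gaussian elimination. It uses no projection
  theorem, no duality, no theory of faces and no classification of
  distributive subspaces.

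  The reason is that the inequalities do not have to be constructed. Take any
  description of the polyhedron by equations and as few inequalities as
  possible, and use the equations to eliminate variables. Then every row
  already has the required form, as one sees by comparing two points.
\end{abstract}

\section{Introduction}\label{sec:intro}

Following Felsner and Knauer~\cite{FK}, we say that a polyhedron
$P\subseteq\R^n$, $n\geq 1$, is \term{distributive}, or a
\term{D-polyhedron}, if
\[
  \max(x,y)\in P\quad\text{and}\quad\min(x,y)\in P
  \qquad\text{for all }x,y\in P,
\]
both operations being applied coordinate by coordinate. These are the join
and the meet of the dominance order, so D-polyhedra are the polyhedral
sublattices of $\R^n$. Order polytopes and alcoved polytopes are examples.

The main theorem of~\cite{FK} identifies D-polyhedra with the sets of vertex
potentials of digraphs with arc parameters. In the language of
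inequalities it was obtained earlier by Veinott~\cite{Vei}. Queyranne and
Tardella~\cite{QT} extended it to closed convex sublattices. Both of these
papers are related to the representation of arbitrary sublattices by
conditions on pairs of coordinates, due to Topkis~\cite{Top}; see
also~\cite{BP,Ber}.

In Section~\ref{sec:ex} we look at an example which shows where the
difficulty lies. For a polyhedron with interior points one can argue directly
on the facets, as N\'emeth and N\'emeth do in~\cite[Theorem~3]{NN}. Without
interior points, even an irredundant description may contain inequalities of
the wrong form.

In Section~\ref{sec:geom} we prove the theorem for all polyhedra, whether or
not they are bounded or full-dimensional. The section is self-contained. Its
two lemmas are textbook facts on linear systems,
cf.~\cite[Chapter~8]{Sch}, and we include their proofs.

In Section~\ref{sec:comb} we read off the structure of distributive affine
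spaces. In~\cite{FK} this is the main step towards the theorem; here it
is a consequence.

Section~\ref{sec:conc} compares the argument with the earlier ones and ends
with a question.

\section{Example}\label{sec:ex}

Suppose that the inequality $x_1+x_2-x_3\leq0$ is tight at a point $p$ of a
polyhedron $P\subseteq\R^3$ on which it is valid. If
$q=p+(\varepsilon,-\varepsilon,0)$ belongs to $P$ for some $\varepsilon>0$,
then $P$ is not distributive, because $\max(p,q)=p+(\varepsilon,0,0)$ violates
the inequality. An equation that holds on $P$ can, however, block this move.
The system
\[
  x_1-x_2\leq0,\qquad x_2-x_1\leq0,\qquad x_1+x_2-x_3\leq0
\]
is irredundant and does define a D-polyhedron.

The remedy is to write the first two inequalities as an equation and to use it
to eliminate $x_2$ from the third:
\[
  x_2-x_1=0,\qquad 2x_1-x_3\leq0 .
\]
Now the equation cannot block any move of the variables of the inequality,
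since it can always be repaired by adjusting $x_2$. The same remedy works in
general.

\section{Geometric Characterization}\label{sec:geom}

We first bring an arbitrary polyhedron into the form reached in the example.
Then we show that for a D-polyhedron each row of this form corresponds to an
arc of a digraph.

\subsection{Solved Systems}

A \term{system} is a finite list of \term{rows}, each of which is an
inequality $\langle z,x\rangle\leq c$ or an equation $\langle z,x\rangle=c$. A
polyhedron is the solution set of a system. A row is \term{tight} at $p$ if
$\langle z,p\rangle=c$. Call a system with non-empty solution set $P$
\term{solved} if
\begin{itemize}
\item[(S$_1$)] no inequality can be deleted, or turned into an equation,
  without changing $P$;
\item[(S$_2$)] each equation has a \term{pivot}, i.e., a designated variable
  which occurs in this equation and in no other row.
\end{itemize}

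\begin{lem}\label{lem:solved}
  Every non-empty polyhedron is the solution set of a solved system.
\end{lem}
\begin{proof}
  Choose a system for it with as few inequalities as possible, and go through
  the equations in turn. If the current equation reads $0=0$, discard it.
  Otherwise pick one of its variables as pivot and eliminate this variable from
  all other rows. Earlier pivots are unaffected, as they do not occur in the
  current equation. This gives (S$_2$). The solution set and the number of
  inequalities have not changed, so (S$_1$) holds by minimality.
\end{proof}

\begin{lem}\label{lem:point}
  For each row of a solved system there is a point $p\in P$ at which this row
  is tight and all other inequalities are strict.
\end{lem}
\begin{proof}
  By (S$_1$) each inequality is strict at some point of $P$. Averaging, we get
  $u\in P$ at which all inequalities are strict (if there are none, take any
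  $u\in P$). If the row is an equation, let $p=u$. If it is an inequality, then
  by (S$_1$) some point $v$ violates this row and no other. Let $p$ be the
  point of the segment $[u,v]$ at which the row is tight. The other
  inequalities are strict at $p$ because $p\neq v$.
\end{proof}

\subsection{Distributive Polyhedra}

\begin{prop}\label{pro:sign}
  In a solved system for a D-polyhedron $P$, every row has at most one positive
  and at most one negative coefficient.
\end{prop}
\begin{proof}
  Suppose that a row $\langle z,x\rangle\leq c$ or $\langle z,x\rangle=c$ has
  $z_iz_j>0$ with $i\neq j$. Take the point $p$ of Lemma~\ref{lem:point} for
  this row. Obtain $q$ from $p$ by setting
  \[
    q_i=p_i+\varepsilon/z_i,\qquad q_j=p_j-\varepsilon/z_j,
  \]
  and then resetting the pivot of every other equation so that this equation
  holds again. By (S$_2$) these pivots do not occur in our row, and resetting
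  one of them does not disturb any other equation. So $q$ satisfies all
  equations, and our row is still tight at $q$. The other inequalities are
  strict at $p$, and $q\to p$ as $\varepsilon\to0$. Hence $q\in P$ for small
  $\varepsilon>0$.

  Let $r=\max(p,q)$ if $z_i,z_j>0$, and $r=\min(p,q)$ if $z_i,z_j<0$. In both
  cases $r_i=q_i$, while $r$ agrees with $p$ in all other variables of our row.
  Thus $\langle z,r\rangle=c+\varepsilon$, although $r\in P$. This is a
  contradiction.
\end{proof}

It remains to translate into the notation of~\cite{FK}. Consider a finite
directed multigraph on $\{1,\dots,n\}$ whose arcs $a$ carry parameters
$\lambda_a\geq0$, the value $0$ being allowed only on loops. Its
\term{generalized network-matrix} $N_\Lambda$ has the column
$e_j-\lambda_ae_i$ for the arc $a=(i,j)$. So $N_\Lambda^\top x\leq c$ is the
list of the inequalities
\begin{equation}\label{eq:arc}
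  x_j\leq\lambda_ax_i+c_a\qquad\text{for all arcs } a=(i,j).
\end{equation}

\begin{theorem}[\cite{Vei,FK}]\label{thm:main}
  The D-polyhedra in $\R^n$ are precisely the sets
  \[
    \{x\in\R^n\mid N_\Lambda^\top x\leq c\},
  \]
  where $N_\Lambda\in\R^{n\times m}$ is a generalized network-matrix and
  $c\in\R^m$.
\end{theorem}
\begin{proof}
  ``$\Longrightarrow$'': Let $P$ be a D-polyhedron. If $P$ is empty, describe
  it by $0\leq-1$. Otherwise take a solved system and write each equation as
  two inequalities. By Proposition~\ref{pro:sign}, after positive scaling each
  left-hand side is
  \[
    x_j-\lambda x_i\quad(i\neq j,\ \lambda>0),\qquad x_i,\qquad 0,
    \qquad\text{or}\qquad -x_i .
  \]
  The first belongs to an arc $(i,j)$ with parameter $\lambda$. The other three
  belong to loops with parameters $0$, $1$ and $2$.

  ``$\Longleftarrow$'': Let $x$ and $y$ satisfy~\eqref{eq:arc}. Since
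  $\lambda_a\geq0$,
  \[
    \max(x_j,y_j)\leq\max(\lambda_ax_i+c_a,\ \lambda_ay_i+c_a)
    =\lambda_a\max(x_i,y_i)+c_a ,
  \]
  and the same line is valid with $\min$ in place of $\max$.
\end{proof}

\begin{rem}
  Two positive coefficients were excluded by means of $\max$ alone. As an
  equation may be multiplied by $-1$, the proof also shows that a polyhedron
  closed under $\max$ is described by inequalities with at most one positive
  coefficient each. This is the non-trivial half of the characterization of
  polyhedral subsemilattices in~\cite{Vei}.
\end{rem}

\section{Combinatorial Model}\label{sec:comb}

A solved system tells us more about the digraph than its existence. In
particular, its equations form stars. This gives the description of
distributive affine spaces in~\cite{FK}.

\begin{corollary}
  A non-empty distributive affine space is the solution set of
  $N_\Lambda^\top x=c$ for a digraph which is a disjoint union of stars and
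  loops, single vertices counting as stars. The parallel linear space has a
  basis of non-negative vectors with pairwise disjoint supports.
\end{corollary}
\begin{proof}
  Gaussian elimination gives a solved system which consists of equations only.
  By Proposition~\ref{pro:sign} the equation with pivot $x_j$ can be written as
  $x_j=c_j$ or as $x_j=\lambda_jx_i+c_j$, where $\lambda_j>0$ and, by (S$_2$),
  $x_i$ is not a pivot. Draw a loop at $j$ with parameter $0$ in the first
  case, and an arc $(i,j)$ with parameter $\lambda_j$ in the second. Each pivot
  lies on exactly one arc, so the components are loops and stars, one star
  centered at each non-pivot $i$. The non-pivots can be chosen freely and
  determine the pivots. Hence the vectors
  $e_i+\sum_{j:\,(i,j)\text{ arc}}\lambda_je_j$, one for each star, form the
  required basis.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conc}

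\topic{Old and New:}
The proof in~\cite{FK} first constructs a non-negative disjoint basis of a
distributive subspace by an exchange argument, and from it a forest that spans
the orthogonal complement. It then shows that faces, affine hulls and
halfspaces inherit distributivity, and assembles $P$ with the representation
theorem for polyhedra. Proposition~\ref{pro:sign} replaces this chain, since it
treats equations and inequalities in the same way.

The shortest earlier route known to us goes through the two-coordinate
representation of sublattices~\cite{Top,BP,Ber}, in the spirit
of~\cite{Vei,QT}. If for all $i,j$ some $y^{ij}\in P$ has $y^{ij}_i\geq x_i$ and
$y^{ij}_j\leq x_j$, then $x=\max_i\min_jy^{ij}\in P$. This writes $P$ as an
intersection of $n^2$ auxiliary sets, and one goes on to determine the signs in
inequalities describing them. That argument is brief and says something about
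arbitrary sublattices. But to get finitely many linear inequalities it relies
on the theorem that projections of polyhedra are polyhedra, that is, on
Fourier--Motzkin elimination or an equivalent. The present proof needs neither
the representation nor the projection theorem. It applies one lattice operation
to one pair of points, and finiteness is automatic because no row is added to
the system. It also yields more: \emph{every} solved system has the required
form, so the description obtained has no superfluous inequality. For
$x_1\leq\dots\leq x_n$ it keeps the $n-1$ given inequalities, where the pairs of
coordinates contribute $\binom n2$.

The normal form is standard, and so is the idea of choosing two points on a
supporting hyperplane and looking at their join and meet. This idea is used for
faces in~\cite{FK} and for tangent hyperplanes of sets with interior points
in~\cite{NN}. Our contribution is the observation that pivots make it work
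for each row in any dimension, so that it proves the whole theorem. We have not
been able to consult the full texts of~\cite{Vei,QT}. The former also studies
irreducible representations, and we claim no priority for the statement of
Proposition~\ref{pro:sign}.

\topic{Optimization:}
Veinott~\cite{Vei} showed that D-polyhedra can be recognized in polynomial
time. Solved systems give a simple test. Given $m$ rational inequalities with a
common solution, turn those that are tight on all of $P$ into equations, and
then delete redundant inequalities one at a time. This takes at most $2m$ linear
programs and establishes (S$_1$). Gaussian elimination then establishes (S$_2$).
It preserves (S$_1$), since it does not change the slack of an inequality at
points which satisfy the equations. Now $P$ is distributive if and only if no
row has two non-zero coefficients of the same sign.

\smallskip\noindent\textbf{Problem.}
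Suppose that a given system is promised to define a non-empty D-polyhedron. Can
a description of the form~\eqref{eq:arc} be found in strongly polynomial time?

\begin{thebibliography}{9}

\bibitem{BP}
K.~A. Baker and A.~F. Pixley,
\emph{Polynomial interpolation and the Chinese remainder theorem for algebraic
systems}, Math. Z. 143 (1975), 165--174.

\bibitem{Ber}
G.~M. Bergman,
\emph{On the existence of subalgebras of direct products with prescribed
$d$-fold projections}, Algebra Universalis 7 (1977), 341--356.

\bibitem{FK}
S.~Felsner and K.~B. Knauer,
\emph{Distributive lattices, polyhedra, and generalized flow},
arXiv:0811.1541 (2008). Journal version in European J. Combin. 32 (2011),
45--59.

\bibitem{NN}
A.~B. N\'emeth and S.~Z. N\'emeth,
\emph{Self-dual cones, generalized lattice operations and isotone projections},
arXiv:1210.2324 (2012).

\bibitem{QT}
M.~Queyranne and F.~Tardella,
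\emph{Bimonotone linear inequalities and sublattices of $\R^n$},
Linear Algebra Appl. 413 (2006), 100--120.

\bibitem{Sch}
A.~Schrijver,
\emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Top}
D.~M. Topkis,
\emph{The structure of sublattices of the product of $n$ lattices},
Pacific J. Math. 65 (1976), 525--532.

\bibitem{Vei}
A.~F. Veinott, Jr.,
\emph{Representation of general and polyhedral subsemilattices and sublattices
of product spaces}, Linear Algebra Appl. 114/115 (1989), 681--704.

\end{thebibliography}

\end{document}
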